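\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\def\defn#1{{\sf #1}}
\def\Sn{\mathcal{S}_n}
\def\D{\mathcal{D}}
\def\NC{N\!C}
\def\Av{\operatorname{Av}}
\def\Sort{\operatorname{Sort}}
\def\Cat{\operatorname{Cat}}
\def\Hilb{\operatorname{Hilb}}
\def\maj{\operatorname{maj}}
\def\imaj{\operatorname{imaj}}
\def\fmaj{\operatorname{fmaj}}
\def\ifmaj{\operatorname{ifmaj}}
\def\area{\operatorname{area}}
\def\inv{\operatorname{inv}}
\def\pk{\operatorname{pk}}
\def\rev{\operatorname{rev}}
\def\rot{\operatorname{rot}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Catalan combinatorics on colored and even-signed permutations]{Bijective Catalan combinatorics on colored\\ and on even-signed permutations}
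\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stump found bijections from Dyck paths to noncrossing and to $231$-avoiding permutations that turn the area into the inversion number, and the major index into the major index plus the inverse major index. We extend them to all imprimitive reflection groups $G(r,p,n)$, and obtain the $q$-Catalan numbers of these groups. This includes type $D$, where the direct analogue fails and the inverse has to be taken in the dual group. We also determine all pairs of a Weyl group and a Coxeter element for which the length of sortable elements is distributed like the size of order ideals in the root poset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\NC_n\subseteq\Sn$ consist of the permutations whose cycles are increasing and form a noncrossing set partition, and let $\Av_n\subseteq\Sn$ consist of the $231$-avoiding permutations. We write $\inv$ for the inversion number, $\maj$ for the sum of the descent positions, and $\imaj(\pi)=\maj(\pi^{-1})$.

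A \defn{ballot path} is a word $D$ in the steps $N$ and $E$ whose \defn{heights} $h_i$ are all nonnegative, where $h_i$ is the number of $N$'s minus the number of $E$'s among the first $i$ steps. It is a \defn{Dyck path} if it ends at height $0$. A \defn{peak} is an index $i$ such that steps $i,i+1$ are $NE$. We set
$$\area(D)=\sum_i\lfloor h_i/2\rfloor,\qquad \pk(D)=\sum_{i\text{ peak of }D}i.$$
For a Dyck path with $2n$ steps, these are the usual area and $n$ plus the usual major index. C.~Stump \cite[Theorem~1.2]{Stu} constructed bijections $D\mapsto\pi$ from such paths to $\NC_n$ and to $\Av_n$ with
\begin{equation}\label{eq:stump}
\area(D)=\inv(\pi),\qquad n^2-\pk(D)=\maj(\pi)+\imaj(\pi).
\end{equation}
Hence $\maj+\imaj$ generates MacMahon's $q$-Catalan number $\frac1{[n+1]_q}\qbin{2n}{n}_q$ on both sets. He proved a version for signed permutations, and remarked that the analogous generating function identities are false for even-signed permutations. We give a version for every group in the infinite family of Shephard and Todd.

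\subsection{Results for groups of colored permutations}

Fix $n,r\ge2$ and a factorization $r=pd$. A \defn{colored permutation} $g\in G(r,1,n)$ is a permutation $\pi=|g|\in\Sn$ whose entries $\pi_i$ carry colors $z_i\in\{0,\dots,r-1\}$. In position $\pi_i$, its inverse has the entry $i$ with color $-z_i\bmod r$. An entry is \defn{colored} if its color is not $0$. The reflection group $W=G(r,p,n)$ is given by $p\mid\sum z_i$. Its statistics live on the set
$$\Gamma=\{g\in G(r,1,n):z_n<d\}$$
of size $|W|$, see \cite{BC,BB}. This set represents the cosets of the scalar subgroup of order $p$, which form F.~Caselli's \defn{dual group} of $W$ \cite{Cas}.

To define the descents of $g$, and thus $\maj(g)$, we regard letters of smaller color as larger. Letters of color $0$ are compared as usual, and letters of the same nonzero color in reverse. Set
\begin{gather*}
\fmaj(g)=r\maj(g)+\sum_i z_i-nd\lfloor z_n/d\rfloor,\qquad \ifmaj(g)=\fmaj(g^{-1}),\\
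\inv(g)=\inv(\pi)+2\,\big|\{i<j:\pi_i<\pi_j,\ z_i\ne0\}\big|.
\end{gather*}
For $(r,p)=(2,1)$, this $\fmaj$ is the flag major index of \cite{ABR} used in \cite{Stu}. In general it is Caselli's, up to the order within a color. The pair $(\fmaj,\ifmaj)$ on $\Gamma$ has the bimahonian distribution of $W$, see Proposition~\ref{pr:bimahonian}.

Let $C=\{0,1\}\cup\{jd:2\le j<p\}$. Call $g\in\Gamma$ \defn{admissible} if only left-to-right maxima of $|g|$ are colored, the entry $n$ has a color in $C$, and all other colors are $0$ or $1$. We define
$$\NC_W=\{g\text{ admissible}:|g|^{-1}\in\NC_n\},\qquad \Av_W=\{g\text{ admissible}:|g|\in\Av_n\}.$$
The \defn{$q$-Catalan number} of $W$ is
$$\Cat(W;q)=\begin{cases}
\qbin{2n}{n}_{q^r}&\text{if }p=1,\\[5pt]
\qbin{2n-2}{n-1}_{q^r}\,[r(n-1)+2dn]_q\big/[dn]_q&\text{if }1<p<r,\\[5pt]
\qbin{2n-2}{n-1}_{q^r}\,[r(n-1)+n]_q\big/[n]_q&\text{if }p=r.
\end{cases}$$
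In the first and last case, this is $\prod_i[h+d_i]_q/[d_i]_q$ for the degrees $d_i$ and the Coxeter number $h$. In the middle case $W$ is not well-generated, and the definition is that of I.~Gordon and S.~Griffeth \cite[Sections~1 and~3]{GG}.

\begin{theorem}\label{th:gf}
For every $W=G(r,p,n)$,
$$\sum_{g\in\NC_W}q^{\fmaj(g)+\ifmaj(g)}=\sum_{g\in\Av_W}q^{\fmaj(g)+\ifmaj(g)}=\Cat(W;q).$$
\end{theorem}

Behind this identity are two bijections. A \defn{Dyck path of type $W$} is a ballot path $D$ with $2n$ steps together with a label $\gamma\in C$, where $\gamma=0$ exactly when $D$ ends in $E$, and $\gamma<d$ whenever $D$ ends in $NN$. Let $\D_W$ be the set of these. We write $D^-$ for the first $2n-1$ steps of $D$, and put
$$\fmaj(D)=r\pk(D)+nd\big\lfloor(-\gamma\bmod r)/d\big\rfloor .$$

\begin{theorem}\label{th:bij}
There are explicit bijections $\phi_W:\D_W\to\NC_W$ and $\psi_W:\D_W\to\Av_W$ such that both $g=\phi_W(D)$ and $g=\psi_W(D)$ have $h_{2n}/2$ colored entries and satisfy
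\begin{align}
\area(D^-)&=\inv(g),\label{eq:area}\\
rn^2-\fmaj(D)&=\fmaj(g)+\ifmaj(g).\label{eq:maj}
\end{align}
\end{theorem}

The case $h_{2n}=0$ is \eqref{eq:stump}. For $W=B_n=G(2,1,n)$, the set $\NC_W$ consists of the inverses of the reverse noncrossing partitions of \cite{Stu}. The set $\Av_W$ differs from the set of sortable elements used there.

\subsection{Results for the group of even-signed permutations}

Let $W=D_n=G(2,2,n)$, with color $1$ written as a minus sign. Then $\D_W$ is the set of ballot paths with $2n$ steps that do not end in $NN$. Following R.~Biagioli and F.~Caselli \cite{BC}, we identify $D_n$ with $\Gamma$ by forgetting the sign of the last entry. Then $\inv$ becomes the Coxeter length $\ell$. The identification does not commute with inversion, so there is no conflict with Stump's remark.

The next theorem connects our construction to the three standard Catalan families of type $D$. Here, $\NC(W,c)$ is the interval below a Coxeter element $c$ in absolute order, and $\Sort(W,c)$ is the set of $c$-sortable elements \cite{Rea}. The remaining definitions are in Section~\ref{sec:D}.

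\begin{theorem}\label{th:D}
Let $W=D_n$ with $n\ge4$.
\begin{itemize}
\item[(i)] Stump's involution $\rev$ on $B_{n-1}$ extends to an involution on $D_n$ such that $\NC_W=\rev(\NC(W,c))$ for a Coxeter element $c$.
\item[(ii)] There are an explicit bijection $I\mapsto D_I$ from the order ideals of the root poset to $\D_W$, and an explicit bijection $\rot:W\to W$, such that
$$|I|=\ell\big(\rot(\phi_W(D_I))\big)=\ell\big(\rot(\psi_W(D_I))\big).$$
\item[(iii)] For a suitable Coxeter element $c$, there is an explicit bijection $\D_W\to\Sort(W,c)$ sending $\area(D^-)$ to the length. Moreover,
$$\sum_{w\in\Sort(W,c)}q^{\fmaj(\bar w)+\ifmaj(\bar w)+\delta(w)}=\Cat(W;q),$$
where $\bar w\in B_{n-1}$ is the folding of $w$, and $\delta(w)$ is $0$, $n-2$ or $2n-2$ according to whether $|w_n|=n$, $-n<w_n<0$ or $0<w_n<n$.
\end{itemize}
\end{theorem}

By (ii), Theorem~\ref{th:bij} holds in type $D$ also with order ideals and their size, provided that the two sets and the bimahonian pair are transported along $\rot$.

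\subsection{Other Coxeter elements and other Weyl groups}

One would like to merge (ii) and (iii), and to send order ideals to sortable elements. D.~Armstrong \cite{Arm} noted that the isomorphism between these two posets in type $A$ does not persist in all types, and H.~M\"uhle \cite{Mue} determined the groups whose sortable elements can form a distributive lattice in Bruhat order. We decide exactly when the two statistics agree. A simple reflection is \defn{final} in $c$ if some reduced word for $c$ ends with it.

\begin{theorem}\label{th:class}
Let $c$ be a Coxeter element of an irreducible Weyl group $W$. There is a bijection from the order ideals of the root poset to $\Sort(W,c)$ sending size to length if and only if $c$ has exactly one final letter $s$, and either
\begin{itemize}
\item $W$ is of type $A$, or
\item $s$ is a leaf of the Coxeter diagram whose edge has label at least $4$.
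\end{itemize}
\end{theorem}

So the first identity in \eqref{eq:stump} extends from $\Av_n=\Sort(\Sn,s_{n-1}\cdots s_1)$ to exactly $n-1$ Coxeter elements of $\Sn$, and to no Coxeter element in types $D$, $E$ and $F$.

\begin{remark}
We do not obtain a version of Theorem~\ref{th:gf} for the exceptional reflection groups.
\end{remark}

\section{Proofs for groups of colored permutations}

\subsection{Uncolored paths}

We need Stump's bijections in a recursive form, which differs from his by inversion and by the direction in which paths are read. The map $\psi$ goes back to \cite{BK}. For the role of the Kreweras complement in $\phi$, see also \cite{GW}.

Write $\pi\oplus\sigma$ for $\pi$ followed by a shifted copy of $\sigma$. Both maps $\theta\in\{\phi,\psi\}$ send the empty path to the empty permutation and satisfy $\theta(PP')=\theta(P)\oplus\theta(P')$ for Dyck paths $P,P'$. If $P$ has $2k$ steps, then
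$$\phi(NPE)=[k+1,\phi(P)^{-1}],\qquad\psi(NPE)=[k+1,\psi(P)].$$

\begin{lemma}[Stump]\label{le:A}
The maps $\phi$ and $\psi$ are bijections from the Dyck paths with $2k$ steps to $\NC_k^{-1}$ and to $\Av_k$. If $P$ has $e$ peaks and $\pi=\theta(P)$, then $\pi$ and $\pi^{-1}$ have $k-e$ descents, $\inv(\pi)=\area(P)$, and $\maj(\pi)+\imaj(\pi)=k^2-\pk(P)$.
\end{lemma}

\begin{proof}
A permutation belongs to either family if and only if its $\oplus$-components do. The indecomposable elements of $\Av_{k+1}$ are the $[k+1,\sigma]$ with $\sigma\in\Av_k$. Those of $\NC_{k+1}$ are the elements sending $k+1$ to $1$. These are the Kreweras complements $\omega\sigma^{-1}$ of the $\sigma\in\NC_k$, where $\omega=(1,\dots,k+1)$, and their inverses are $\sigma\omega^{-1}=[k+1,\sigma]$. This proves bijectivity.

The formulas hold for $NE$, and we use induction. Suppose that $P'$ has $2k'$ steps and $e'$ peaks. Area, inversions, descents and peaks add up for $PP'$. The shift of the second summand adds $2k(k'-e')$ to $\maj+\imaj$ and $2ke'$ to $\pk$, and these sum to $(k+k')^2-k^2-k'^2$.

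Now pass from a nonempty $P$ to $NPE$. The claims are invariant under inversion, so the two maps can be treated together. Prepending $k+1$ adds $k$ inversions, one descent and one inverse descent. It adds $k-e+1$ to $\maj$ and $k$ to $\imaj$. The path keeps its $e$ peaks, and gains $k$ in $\area$ and $e$ in $\pk$. The formulas are thus preserved.
\end{proof}

\subsection{Colored paths}

Match the steps of $D\in\D_W$ like parentheses. The unmatched steps are $h_{2n}$ letters $N$, and this number is even. Pair the first with the second, the third with the fourth, and so on. This shows that $D$ factors uniquely as
$$D=(NP_1X_1)(NP_2X_2)\cdots(NP_lX_l)$$
with Dyck paths $P_j$ and $X_j\in\{N,E\}$. Conversely, each such product is a ballot path.

Let $D_0$ be the Dyck path in which every $X_j$ is replaced by $E$, and let $\pi=\theta(D_0)$. Suppose that the $j$-th factor ends with step $2m_j$, and put $m_0=0$. The $j$-th component of $\pi$ occupies the positions $m_{j-1}+1,\dots,m_j$ and starts with $m_j$. Therefore $m_1,\dots,m_l=n$ are the left-to-right maxima of $\pi$. We obtain $g=\theta_W(D)$ from $\pi$ by giving the entry $n$ the color $\gamma$, and each $m_j$ with $j<l$ and $X_j=N$ the color $1$.

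The last entry of $g$ is colored exactly when $D$ ends in $NN$, and its color is then $\gamma$. So the condition on the label says that $g\in\Gamma$. By Lemma~\ref{le:A}, $\phi_W$ and $\psi_W$ are bijections onto $\NC_W$ and $\Av_W$. The number of colored entries is $h_{2n}/2$.

\begin{example}\label{ex}
Let $W=D_6$ and $D=(NNEN)(NN)(NNENEN)$. Both maps give
$$g=[-2,1,-3,-6,4,5],\qquad g^{-1}=[2,-1,-3,5,6,-4].$$
We find $\area(D^-)=17=\inv(g)$ and $\fmaj(D)=2(2+8+10)+6=46$. Moreover, $\fmaj(g)=2(2+3)+3=13$ and $\ifmaj(g)=2(1+2+5)+3-6=13$. Indeed $46+13+13=2\cdot6^2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:bij}]
Changing $X_j$ from $E$ to $N$ raises $h_{2m_j},\dots,h_{2n-1}$ by $2$, and so adds $2(n-m_j)$ to $\area(D^-)$. All $n-m_j$ entries larger than $m_j$ stand to its right, so coloring $m_j$ adds the same amount to $\inv$. Thus \eqref{eq:area} follows from Lemma~\ref{le:A}.

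For \eqref{eq:maj}, we compare the descents of $g$ and $g^{-1}$ with those of $\pi$ and $\pi^{-1}$. Call a component colored if it contains a colored entry. This entry comes first in $g$ and last in $g^{-1}$. Its color is $1$ in $g$ and $r-1$ in $g^{-1}$, except possibly in a last component of size at least two.

First consider the position $m_{j-1}$ between two components, which is an ascent of $\pi$ and of $\pi^{-1}$. In $g$ and in $g^{-1}$, it remains an ascent if the entry on its right is uncolored. Otherwise the entry on its left has a smaller color, or the same color and a smaller value, and we get a descent. Hence it is a descent of $g$ exactly when component $j$ is colored, and a descent of $g^{-1}$ exactly when component $j$ is colored and has size one.

Next consider the inside of a colored component of size at least two. In $g$, the descent at $m_{j-1}+1$ disappears. In $g^{-1}$ nothing changes, since the colored entry was already the smallest of its component.

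So a colored component changes $\maj(g)+\maj(g^{-1})$ by $2m_{j-1}$ if it has size one, and by $-1$ otherwise. This includes $j=1$, because $m_0=0$. The component also contributes a total of $r$ to the two color sums. Let $J$ index the colored components of size one. The last color of $g$ is less than $d$, and that of $g^{-1}$ is $-\gamma\bmod r$. Therefore
$$\fmaj(g)+\ifmaj(g)=r\Big(n^2-\pk(D_0)+\sum_{j\in J}(2m_{j-1}+1)\Big)-nd\big\lfloor(-\gamma\bmod r)/d\big\rfloor.$$
Passing from $D_0$ to $D$ creates no peak and destroys exactly the peaks $2m_{j-1}+1$ with $j\in J$. This gives \eqref{eq:maj}.
\end{proof}

\subsection{Generating functions}

We use MacMahon's formula \cite{Mac}
\begin{equation}\label{eq:mac}
\sum_{P}Q^{\pk(P)}=\qbin{L}{\lfloor L/2\rfloor}_Q,
\end{equation}
where $P$ runs over the ballot paths with $L$ steps. It reduces to his formula for all words with $\lfloor L/2\rfloor$ letters $E$ by turning the first $\lfloor h_L/2\rfloor$ unmatched $N$'s into $E$'s, which is a bijection preserving the peaks.

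\begin{proof}[Proof of Theorem~\ref{th:gf}]
By Theorem~\ref{th:bij}, we have to sum $q^{rn^2-\fmaj(D)}$ over $\D_W$. Put $Q=q^r$. If $p=1$, every ballot path with $2n$ steps occurs once, with weight $Q^{n^2-\pk(D)}$. The claim then follows from \eqref{eq:mac} and the symmetry of the $Q$-binomial coefficient.

Let $p>1$, and set
$$u=q^{nd},\qquad A=\qbin{2n-2}{n-1}_Q,\qquad B=\qbin{2n-2}{n}_Q=\frac{1-Q^{n-1}}{1-Q^n}A.$$
Then $u^p=Q^n$, and $A$ and $B$ are symmetric of degrees $(n-1)^2$ and $n(n-2)$ in $Q$. By \eqref{eq:mac}, the paths $D^-$ ending in $N$ have $\pk$-generating function $A$. Those ending in $E$ thus have $\qbin{2n-1}{n-1}_Q-A=Q^nB$.

It follows that the paths $D$ ending in $NE$, which have the extra peak $2n-1$, contribute $A$. The paths ending in $NN$ exist only for $d>1$, and contribute $u^{1-p}Q^{2n-1}A=uQ^{n-1}A$. If $D^-$ ends in $E$, every $\gamma\in C$ occurs, and $\lfloor(-\gamma\bmod r)/d\rfloor$ takes each of the values $0,\dots,p-1$ once. These paths contribute
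$$(u+u^2+\dots+u^p)B=\frac{u(1-Q^{n-1})}{1-u}A.$$
The total is $A(1-uQ^{n-1})/(1-u)$ if $d=1$, and $A(1-u^2Q^{n-1})/(1-u)$ if $d>1$. In both cases this is $\Cat(W;q)$.
\end{proof}

The following variant of a theorem of Caselli shows that our statistics play the role that $(\maj,\imaj)$ plays for $\Sn$. Its right-hand side is a \defn{bimahonian distribution} in the sense of \cite{BRS}.

\begin{proposition}\label{pr:bimahonian}
Let $V$ be the reflection representation of $W$. Then
$$\sum_{g\in\Gamma}q^{\fmaj(g)}t^{\ifmaj(g)}=\frac{\Hilb(\mathbb C[V\oplus V]^W;q,t)}{\Hilb(\mathbb C[V]^W;q)\Hilb(\mathbb C[V]^W;t)}.$$
\end{proposition}

\begin{proof}
If letters of equal color are always compared in the usual order, this is proved in \cite[Sections~5 and~8]{Cas}. For each nonzero color, take the pattern formed by the entries of that color, and rearrange these entries so that both Robinson--Schensted tableaux of the pattern are transposed. This is an involution on $\Gamma$. It keeps the color of every position and of every value, and it complements the descent set and the inverse descent set of each such pattern. It thus exchanges the two conventions, for $g$ and $g^{-1}$ at once.
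\end{proof}

\section{Definitions and proofs for the group of even-signed permutations}\label{sec:D}

In this section $W=D_n$, with positive roots $e_i\pm e_j$ for $i<j$. If $|w_i|>|w_j|$, then $w$ makes exactly one of these two roots negative. Otherwise it makes both negative if $w_i<0$, and none if $w_i>0$. This shows that $\ell=\inv$.

For $\tau\in B_{n-1}$, let $\hat\tau=[\tau,\pm n]$. For $\varepsilon=\pm$, let $\tau^{i,\varepsilon}$ be obtained by replacing the $i$-th negative entry $-x$ of $\tau$ by $\pm n$ and appending $\varepsilon x$. In both cases, the sign of $n$ is chosen so that the result lies in $D_n$. Every $w\in D_n$ has exactly one such description, and we call $\bar w=\tau$ its \defn{folding}. The map $\tau\mapsto\hat\tau$ is a homomorphism. The statistics of $\bar w$ in Theorem~\ref{th:D}(iii) are those of $B_{n-1}$.

\subsection{Noncrossing partitions}

On $B_{n-1}$, the involution $\rev$ reverses the subword of negative entries. If $\tau$ has $j$ negative entries, we put
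$$\rev(\hat\tau)=\widehat{\rev(\tau)},\qquad\rev(\tau^{i,\varepsilon})=\rev(\tau)^{i',\varepsilon},$$
where $i\mapsto i'$ exchanges $j$ with $\lfloor j/2\rfloor+1$ and fixes all other indices.

Let $c_B=[-(n-1),1,\dots,n-2]$ and $c=\hat c_B$. We have $\rev(\NC_{B_{n-1}})=\NC(B_{n-1},c_B)$, by taking inverses in \cite[Section~3.2]{Stu}. We also have $|\NC(D_n,c)|=\Cat(D_n;1)$. For this count and for the following facts on the absolute order $\le$, see \cite{AR,Bes}. Reflection length is the codimension of the fixed space. A reflection is below $v$ if and only if its root is orthogonal to the fixed space of $v$. A cycle equal to its own negative is called \defn{balanced}, and fixed vectors vanish on its coordinates.

\begin{proof}[Proof of Theorem~\ref{th:D}(i)]
Let $w\in\NC_W$ and $\sigma=\bar w$. Removing $n$ from its block keeps the partition noncrossing, and the rest of this block is not nested under another block. So $\sigma\in\NC_{B_{n-1}}$. No left-to-right maximum follows $n$, so $w$ is $\hat\sigma$ or $\sigma^{j,\pm}$, where $j$ counts the negative entries of $\sigma$. Let $\tau=\rev(\sigma)\le c_B$ and $i=\lfloor j/2\rfloor+1$. Since $|\NC_W|=|\NC(W,c)|$ by Theorem~\ref{th:gf}, it is enough to show that $\hat\tau\le c$, and that $\tau^{i,\pm}\le c$ if $j\ge1$.

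Exactly one of $\tau$ and $\tau^{-1}c_B$ has an odd number of negative entries. Passing to $D_n$ raises its reflection length by one and keeps that of the other. Hence $\hat\tau\le c$.

Let $[a_1,b_1],\dots,[a_j,b_j]$ be the intervals occupied by the colored components of $\sigma$, so that $\tau(a_k)=-b_{j+1-k}$. The elements $\tau^{i,\pm}$ are the products $\hat\tau t$, where $t$ is the reflection in $e_{a_i}-e_n$ or in $e_{a_i}+e_n$.

If $j$ is odd, then $\tau(a_i)=-b_i$, and $a_i$ and $n$ lie in balanced cycles of $\hat\tau$. Thus $t\le\hat\tau$, which gives $\hat\tau t\le\hat\tau\le c$.

If $j$ is even, then $v=\hat\tau^{-1}c$ negates $n$, and $v(x)=\tau^{-1}(x-1)$ for $1<x<n$. Starting from $a_i$, it runs leftwards through the first positions of the uncolored components until it reaches $b_{i-1}+1$, which it sends to $-a_i$. So $a_i$ lies in a balanced cycle of $v$. Thus $t\le v$, which again gives $\hat\tau t\le c$.
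\end{proof}

\subsection{Order ideals in the root poset}

We begin with a form of the known encoding by signed ballot paths, compare \cite[Section~5]{ST}. Arrange the positive roots in the shape $T=\{(i,j):1\le i<j\le2n-i\}$, where $(i,j)$ is $e_i-e_j$ for $j\le n$ and $e_i+e_{2n+1-j}$ for $j>n$. Order $T$ by $(i,j)\le(i',j')$ if $i\ge i'$ and $j\le j'$. The root order is the same, except that the cells of column $n$ are incomparable to those of column $n+1$.

The ideals of $T$ correspond to the ballot paths $P$ with $2n-1$ steps. The ideal of $P$ contains $(i,j)$ if $P$ has a $j$-th $N$ and fewer than $i$ letters $E$ precede it. It has $\lfloor h_s/2\rfloor$ cells with $i+j=s+1$, so its size is $\area(P)$.

Let $I$ be an ideal of the root poset with $a$ cells in column $n$ and $b$ cells in column $n+1$. If $a\ge b$, then $I$ is the ideal of some $P$, and we set $D_I=PE$. If $a<b$, exchanging the two columns gives the ideal of a path $P$ whose $n$-th $N$ is followed by an $E$. Deleting this $E$ gives a path $P'$, and we set $D_I=P'EN$. Every ballot path $P'$ with $2n-2$ steps and positive final height arises exactly once in this way. So $I\mapsto D_I$ is a bijection onto $\D_W$.

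If $-n$ is an entry of $g\in\Gamma$, then $\rot(g)$ is obtained by moving each negative entry to the position of the next one, cyclically. Otherwise $\rot(g)=g$. In Example~\ref{ex}, we get $\rot(g)=[-6,1,-2,-3,4,5]$, of length $15$.

\begin{proof}[Proof of Theorem~\ref{th:D}(ii)]
Let $g=\theta_W(D_I)$. If $a\ge b$, then $\rot(g)=g$, and the claim is \eqref{eq:area}.

Let $a<b$, and suppose that the $n$-th $N$ of $P$ reaches height $h$. The deleted $E$ contributes $\lfloor(h-1)/2\rfloor$ to the area. It is followed by $h-2$ steps, and the deletion raises their heights by one. Exactly $\lfloor(h-1)/2\rfloor$ of these heights were odd, because the last one was. Hence $\area(P')=\area(P)=|I|$.

Let $P'$ end at height $2k+2$. Then $\ell(g)=\area(P'E)=|I|+k$, and $g$ has $k+1$ negative entries, the last of which is $-n$. We reach $\rot(g)$ by exchanging $-n$ with the preceding negative entry $k$ times, so it remains to show that each exchange lowers $\inv$ by one.

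Say $-n$ is exchanged with $-x$. The contribution of this pair drops from $2$ to $1$. An entry $y$ between the two is positive. Both before and after the exchange, its two pairs with them contribute a total of $1$ if $y<x$, and of $2$ if $y>x$. The contributions of all other entries are unchanged.
\end{proof}

\subsection{Sortable elements}

A word $X_1X_2\cdots$ is \defn{nested} if the $X_i$ are subwords of a fixed reduced word for $c$ with $X_1\supseteq X_2\supseteq\cdots$. An element is \defn{$c$-sortable} if it has a reduced nested word. That word is unique, since $X_i$ must be the support of $X_iX_{i+1}\cdots$. N.~Reading \cite{Rea} proved that the longest element $w_\circ$ is $c$-sortable, and that the $c$-sortable elements are counted by the Catalan number of the group.

Let $\Sort_{B_k}=\Sort(B_k,s_{k-1}\cdots s_1s_0)$, where $s_0=(1,-1)$ and $s_i$ exchanges $i$ and $i+1$. We use the following results of \cite[Theorem~1.3, Corollary~1.4 and Section~3.3]{Stu}. There is an explicit bijection $P\mapsto\tau_P$ from the ballot paths with $2k$ steps to $\Sort_{B_k}$. The element $\tau_P$ has length $\area(P)$, and it has $h_{2k}/2$ negative entries, one for each $s_0$ in its word. Finally, $\fmaj+\ifmaj$ has the generating function $\qbin{2k}{k}_{q^2}$ on $\Sort_{B_k}$.

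\begin{lemma}\label{le:decr}
Multiply out the reduced nested word of $\tau\in\Sort_{B_k}$ from left to right. The entries negated by the successive letters $s_0$ satisfy $x_1>x_2>\dots>0$.
\end{lemma}

\begin{proof}
They are positive since the word is reduced. If $s_0\in X_i$, let $a_i$ be maximal with $s_0,\dots,s_{a_i-1}\in X_i$, so that $a_1\ge a_2\ge\cdots$. On the first $a_i$ positions, $X_i$ moves the last entry $x_i$ to the front and negates it.

We claim that before $X_i$ acts, these positions hold some negative entries followed by increasing positive ones. This is clear for $i=1$. If it holds for $i$, the same positions still have this form after $X_i$, and their positive entries are smaller than $x_i$. So the claim holds for $i+1$, and $x_{i+1}<x_i$.
\end{proof}

For the rest of this section, relabel the letters $i<n$ by $n-i$. The simple reflections of $D_n$ become $s_1,\dots,s_{n-2}$ and $t_\pm=(1,\pm n)(-1,\mp n)$. We take $c=s_{n-2}\cdots s_1t_+t_-$. If the entry $\pm n$ is read as $0$, then right multiplication by $s_i$ increases the length exactly when $w_i<w_{i+1}$, and right multiplication by $t_\varepsilon$ does so exactly when $\varepsilon w_n<w_1$.

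\begin{proof}[Proof of Theorem~\ref{th:D}(iii)]
Let $\tau=\tau_P\in\Sort_{B_{n-1}}$ have $j$ negative entries. Replacing each $s_0$ by $t_+t_-$ gives a nested word for $\hat\tau$, which is reduced by the criterion above. Its length is $\area(P)+j=\area(PN)$.

If $j\ge1$, we may instead replace the last $s_0$ by $t_\varepsilon$ alone. This puts $\varepsilon x_j$ in position $n$, and $\pm n$ in place of $-x_j$. By Lemma~\ref{le:decr}, $-x_j$ is the largest negative entry, so it compares with all other entries just as $0$ does. Hence the later letters still increase the length. We get a sortable element with folding $\tau$, last entry $\varepsilon x_j$, and length $\area(P)+j-1=\area(PE)$.

Send $PNE$ to $\hat\tau$, and send $PEE$ and $PEN$ to the elements with $\varepsilon=+$ and $\varepsilon=-$. This is an injection $\D_W\to\Sort(W,c)$, and both sets have $\Cat(W;1)$ elements.

For the generating function, we use the notation in the proof of Theorem~\ref{th:gf}, with $Q=q^2$ and $u=q^n$. The $\tau$ without negative entries form $\Av_{n-1}$, so by \eqref{eq:stump} the others have the generating function $A-A/[n]_Q=QB$. The sum is therefore
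$$A+(q^{n-2}+q^{2n-2})QB=A+(u+u^2)B=\Cat(W;q).\qedhere$$
\end{proof}

\begin{remark}
The statistic of Theorem~\ref{th:gf} itself cannot be used on $\Sort(D_n,c)$, for any $c$ and $n\ge4$. Indeed, $\Cat(D_n;q)$ contains $q^2$. By Proposition~\ref{pr:bimahonian}, only one element has $\fmaj+\ifmaj=2$. In the original labeling, it is $[-1,2,\dots,n-1,-n]$. Its reduced words all have the form $s_1s_2\cdots s_2s_1$ with no further $s_1$, and so none is nested.
\end{remark}

\section{Proofs for arbitrary Coxeter elements}

The following proposition is the positive part of Theorem~\ref{th:class} in type $A$, where order ideals are Dyck paths and the size is the area. We glue together two sortable elements of type $B$.

\begin{proposition}\label{pr:glue}
Let $1\le k<n$, and let $c=s_1\cdots s_{k-1}\,s_{n-1}\cdots s_{k+1}\,s_k$ be the Coxeter element of $\Sn$ whose only final letter is $s_k$. There is an explicit bijection from the Dyck paths with $2n$ steps to $\Sort(\Sn,c)$ sending $\area$ to $\inv$.
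\end{proposition}

\begin{proof}
Let $P$ consist of the first $2k$ steps of a Dyck path $D$. Let $P'$ be the rest, read backwards with $N$ and $E$ exchanged. These are two ballot paths with a common final height $2j$, and $\area(D)=\area(P)+\area(P')-j$.

Replace $s_i$ by $s_{k-i}$ in the nested word of $\tau_P$, and by $s_{k+i}$ in that of $\tau_{P'}$. In both words, $s_k$ occurs in exactly the first $j$ blocks. Their blockwise union is thus a nested word for $c$ with $\area(D)$ letters, and it determines $D$. By Reading's count, it remains to show that this word is reduced.

Let $x_i$ and $x_i'$ be the entries from Lemma~\ref{le:decr} for $\tau_P$ and $\tau_{P'}$. By induction on the number of letters, the product of any prefix of our word looks as follows.
\begin{itemize}
\item Positions $k+1,\dots,n$ show the product of the corresponding prefix for $\tau_{P'}$, with each positive $x$ replaced by $k+x$ and each $-x_i'$ by $k+1-x_i$.
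\item Positions $k,\dots,1$ show the product of the corresponding prefix for $\tau_P$, with each positive $x$ replaced by $k+1-x$ and each $-x_i$ by $k+x_i'$.
\end{itemize}
By Lemma~\ref{le:decr}, the first substitution preserves the order and the second reverses it. So every letter other than $s_k$ acts at an ascent. The $i$-th letter $s_k$ does too, since it exchanges $k+1-x_i$ with $k+x_i'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Suppose that the condition holds. Type $A$ is Proposition~\ref{pr:glue}. In types $B$ and $C$ we have $c=s_{n-1}\cdots s_0$, up to the symmetry of $B_2$, and this case is \cite[Theorem~1.3]{Stu}. In type $G_2$, both statistics take the values $0,1,1,2,3,4,5,6$.

Conversely, suppose that a bijection exists and that the rank is at least two. Let $R$ be the number of positive roots. If $s$ is final in $c$, then $scs$ starts with $s$, and removing an initial $s$ from a nested word for $scs$ leaves a nested word for $c$. Thus $sw_\circ$ is $c$-sortable of length $R-1$. Only one ideal has size $R-1$, so $c$ has only one final letter $s$.

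Now assume that $W$ is not of type $A$. The affine node of the extended Dynkin diagram has only one neighbor, so the highest root covers only one root. Hence there is only one ideal of size $R-2$, and only one $c$-sortable element of length $R-2$.

Orient each edge of the Coxeter diagram towards the letter that comes later in $c$. The diagram is a tree whose only sink is $s$, so all edges point towards $s$. Every neighbor $t$ of $s$ is therefore final in $scs$. Applying the argument above twice shows that $stw_\circ$ is $c$-sortable. It has length $R-2$, so $s$ is a leaf.

Finally, suppose that the edge between $s$ and $t$ has label $3$. Put $a=w_\circ sw_\circ$ and $b=w_\circ tw_\circ$. Then $a$ is a leaf joined to $b$ by an edge with label $3$. Prefixes of nested words are nested, and the only sortable elements of lengths $R-1$ and $R-2$ are $w_\circ a$ and $w_\circ ab$. So the reduced nested word of $w_\circ$ ends in $ba$.

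This word has at least two blocks, and $a$ lies in all of them. Between two consecutive occurrences of $a$, every other letter occurs at most once. The word is thus $U\,a\,V\,b\,a$, where $V$ contains neither $a$ nor $b$. Since $a$ commutes with $V$, we get
$$w_\circ=UVaba=UVbab.$$
Hence $UVb$ is reduced. It is also nested, as it arises by deleting the last two occurrences of $a$. It represents $w_\circ ba\ne w_\circ ab$, a second sortable element of length $R-2$. This contradiction shows that the label is at least $4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABR} R.M.~Adin, F.~Brenti, and Y.~Roichman, \emph{Descent numbers and major indices for the hyperoctahedral group}, Adv. in Appl. Math. \textbf{27} (2001).
\bibitem{Arm} D.~Armstrong, \emph{The sorting order on a Coxeter group}, J. Combin. Theory Ser. A \textbf{116} (2009).
\bibitem{AR} C.A.~Athanasiadis and V.~Reiner, \emph{Noncrossing partitions for the group $D_n$}, SIAM J. Discrete Math. \textbf{18} (2004).
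\bibitem{BB} E.~Bagno and R.~Biagioli, \emph{Colored-descent representations of complex reflection groups $G(r,p,n)$}, Israel J. Math. \textbf{160} (2007).
\bibitem{BK} J.~Bandlow and K.~Killpatrick, \emph{An area-to-inv bijection between Dyck paths and $312$-avoiding permutations}, Electron. J. Combin. \textbf{8} (2001).
\bibitem{BRS} H.~Barcelo, V.~Reiner, and D.~Stanton, \emph{Bimahonian distributions}, J. Lond. Math. Soc. \textbf{77} (2008).
\bibitem{Bes} D.~Bessis, \emph{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003).
\bibitem{BC} R.~Biagioli and F.~Caselli, \emph{Invariant algebras and major indices for classical Weyl groups}, Proc. London Math. Soc. \textbf{88} (2004).
\bibitem{Cas} F.~Caselli, \emph{Projective reflection groups}, Israel J. Math. \textbf{185} (2011), arXiv:0902.0684.
\bibitem{GW} T.~Gobet and N.~Williams, \emph{Noncrossing partitions and Bruhat order}, European J. Combin. \textbf{53} (2016).
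\bibitem{GG} I.~Gordon and S.~Griffeth, \emph{Catalan numbers for complex reflection groups}, Amer. J. Math. \textbf{134} (2012), arXiv:0912.1578.
\bibitem{Mac} P.A.~MacMahon, \emph{Combinatory analysis}, Chelsea, New York, 1960.
\bibitem{Mue} H.~M\"uhle, \emph{SB-labelings, distributivity, and Bruhat order on sortable elements}, arXiv:1407.7507.
\bibitem{Rea} N.~Reading, \emph{Clusters, Coxeter-sortable elements and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{359} (2007).
\bibitem{Stu} C.~Stump, \emph{More bijective Catalan combinatorics on permutations and on signed permutations}, J. Comb. \textbf{4} (2013), arXiv:0808.2822.
\bibitem{ST} R.~Sulzgruber and M.~Thiel, \emph{On parking functions and the zeta map in types $B$, $C$ and $D$}, arXiv:1609.03128.
\end{thebibliography}
\end{document}
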